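\documentclass[final,numberedheadings]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{$\pi\pi$ scattering lengths without isoscalar phase shifts:
a minimum principle for the Roy equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
{address={}}

\begin{abstract}
I show that the isoscalar $S$-wave Roy equation, with subtraction constants
fixed by chiral symmetry, obeys a minimum principle. A non-resonant solution
has the smallest scattering lengths of all unitary solutions, and its phase
increases with the input at every energy. As a consequence the chiral
prediction survives the removal of all isoscalar $S$-wave data, including
the debated phase at $0.8$ GeV. For central chiral constants and given
ranges for the other waves, unitarity alone implies $a_0^0\ge0.208$. If the
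wave is elastic with phase below $90^\circ$ up to $0.76$ GeV, then also
$a_0^0\le0.232$.
\end{abstract}

\maketitle

\section{Introduction}
Matching chiral perturbation theory (CHPT) to the Roy equations \cite{Roy}
gives \cite{CGL0,CGL}
\begin{equation}
a_0^0=0.220\pm0.005\,,\qquad a_0^2=-0.0444\pm0.0010\,.
\label{eq:CGL}
\end{equation}
Colangelo \cite{Col05} reviewed this result and answered the objections of
Pel\'aez and Yndur\'ain \cite{PY}. One of these concerns the isoscalar $S$
wave ($S0$). The calculation needs its imaginary part above $0.8$ GeV, and
in particular the phase $\delta_0^0(0.8\,\mathrm{GeV})=82.3^\circ\pm3.4^\circ$,
which is inferred from conflicting data sets \cite{ACGL}. The upper error
was later enlarged to $10^\circ$ \cite{CCL}. The most recent Roy analysis
returns to the original range and still takes it as external input
\cite{Col26}. Dispersive fits \cite{GKPY} use the $S0$ data directly.

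What is known about the dependence on this input comes from numerical
solutions and from linearization around a given solution \cite{PW,GW,Wan}.
Without data, the axioms give only $(a_0^0+2a_0^2)/3>-1.75$ \cite{LM}, and
bootstrap studies with chiral constraints are numerical \cite{boot}. Here I
prove three statements about the full nonlinear $S0$ equation:
\begin{itemize}
\item a non-resonant solution minimizes both scattering lengths among all
unitary solutions, whether elastic or not, resonant or not;
\item two non-resonant solutions with ordered inputs have ordered phases at
every energy;
\item {\em every} $S0$ input allowed by unitarity gives $a_0^0\ge0.208$, and
also $a_0^0\le0.232$ if the wave is non-resonant below $0.76$ GeV.
\end{itemize}
This interval is wider than the error in Eq.~(\ref{eq:CGL}), which I do not
reduce. The improvement lies in the hypotheses: no measured $S0$ phase, no
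parametrization and no numerical solution of the $S0$ equation is needed.
To my knowledge no such bound has been derived before.

The tools are old. I use the Omn\`es method \cite{Omn} for the difference of
two solutions, as in \cite{PW,GW}, and the tangents to the unitarity circle,
as in dual bootstrap bounds \cite{LM,GS}. The first statement is an analogue
of the minimum principle for scattering lengths in potential theory
\cite{SR}. The new step is to show that positivity is not spoiled by the
crossed channel and by the chiral matching.

\section{The $S0$ wave: Roy equation and CHPT}
I set $M_\pi=1$ and use the notation
\[
y=s-4\,,\qquad \sigma=\sqrt{1-4/s}\,,\qquad
\av{f}_s=\frac1y\int_{-y}^0du\,f(u)\,.
\]

\subsection{Eliminating the subtraction constants}
For $4\le s<60$ the Roy equation for $t=t_0^0$ reads \cite{ACGL}
\begin{equation}
t(s)=W^0(s)+\tfrac23\av{W^0}_s+6\av{(2s+u-4)W^1}_s
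+\tfrac{10}3\av{W^2}_s+d_0^0(s)\,,
\label{eq:roy}
\end{equation}
where $d_0^0$ is the driving term and
\[
W^{0,2}(s)=\frac{a_0^{0,2}s}4+\frac{s(s-4)}\pi\!\int\!
\frac{dx\,\im t_0^{0,2}(x)}{x(x-4)(x-s)}\,,\quad
W^1(s)=\frac s\pi\!\int\!\frac{dx\,\im t_1^1(x)}{x(x-4)(x-s)}\,.
\]
The region above 2 GeV belongs to the driving term, so the imaginary parts
in $W^I$ are set to zero there. The matching conditions are
(\cite{CGL}, Sect.~6)
\begin{align}
a_0^0&=\frac{7C_0}{32\pi F_\pi^2}+\tfrac43\left(5I_0^0+10I_0^2+28I_1^0
+24I_1^1-16I_1^2-96I_2^2\right)+\dots\,,\nonumber\\
2a_0^0-5a_0^2&=\frac{3C_1}{4\pi F_\pi^2}
+16\left(8I_1^0+9I_1^1-11I_1^2-36I_2^2\right)+\dots\,,
\label{eq:match}
\end{align}
with $I_n^I=\sum_\ell\frac{2\ell+1}\pi\int dx\,\im t_\ell^I/[x^{n+2}(x-4)]$.
The dots stand for a small moment of the waves with $\ell\ge2$. Remainders
of order $M_\pi^8$ are absorbed in $C_0$ and $C_1$. The central two-loop
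values are $C_0=1.096$ and $C_1=1.104$, with $F_\pi=92.4/139.57$.

Now write
\[
\rho=\im t\,,\qquad g(z)=\frac1\pi\int_4^\infty\frac{dx\,\rho(x)}{x^2(x-z)}\,,
\qquad J=g(0)\,.
\]
Then $W^0(s)=a_0^0s/4+s^2g(s)-4s\,g(4)$. The $S0$ wave contributes $g(4)$ to
$I_0^0$ and $[g(4)-J]/4$ to $I_1^0$. When (\ref{eq:match}) is inserted in
(\ref{eq:roy}), $g(4)$ cancels:
\begin{equation}
t(s)=L(s)+s^2g(s+i0)+\tfrac23\av{u^2g(u)}_s-\tfrac13(8s-4)J\,.
\label{eq:main}
\end{equation}
The scattering lengths are
\begin{equation}
a_0^0=L(4)+16g(4)-\tfrac{28}3J\,,\qquad
a_0^2=-\frac{12C_1-7C_0}{80\pi F_\pi^2}+B_2+\tfrac83J\,.
\label{eq:a}
\end{equation}
Neither $B_2$ nor $L(s)=(7C_0+2yC_1)/(32\pi F_\pi^2)+B(s)$ contains $\rho$.

\subsection{Input from the other waves}
Let $g_2$ be the analogue of $g$ for $t_0^2$, and define
\[
p_k=\frac1\pi\int\frac{dx\,\im t_1^1}{x^k(x-4)}\,,\qquad
n_k=\frac1\pi\int\frac{dx\,\im t_0^2}{x^k}\,.
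\]
The same substitution gives
\begin{align}
B(s)={}&6\av{(2s+u-4)W^1}_s+(96+36y)p_3+\tfrac{10}3\av{u^2g_2}_s\nonumber\\
&+\tfrac{20}3(2+y)n_3+(32+12y)n_4+d_0^0(s)+\bar d\,.
\label{eq:B}
\end{align}
Here $\bar d$ is the contribution of higher waves and energies through
(\ref{eq:match}). To leading order it is $5/6$ of the threshold slope of
$d_0^0+2d_0^2$. With $q^2=y/4$ expressed in GeV$^2$, Ref.~\cite{ACGL} has
$d_0^0=0.116q^2+4.79q^4-4.09q^6+2.69q^8$ and $d_0^2=0.0447q^2+\dots$, so that
$\bar d\simeq0.0008$.

The moments tabulated in \cite{CGL} give $p_2=2.4\cdot10^{-4}$,
$p_3=1.0\cdot10^{-5}$, $n_3=1.0\cdot10^{-4}$ and $n_4=7\cdot10^{-6}$. They
refer to $a_0^2=-0.037$, so I raise the last two to $1.1\cdot10^{-4}$ and
$8\cdot10^{-6}$. For $u<0$ I use $W^1\simeq p_2u/(1-u/26)$ and
$g_2\simeq n_3/(1-u/18)$. By Jensen's inequality the effective pole
positions lie between $p_2/p_3$ and $p_1/p_2$, and between $n_3/n_4$ and
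$n_2/n_3$. A rough quadrature gives the ranges 24--29 and 13--26.

To these I add errors of 4\% on the $P$ wave, 20\% on the $I=2$ wave, 15\%
on $d_0^0$ and 50\% on $\bar d$. Combined in quadrature, they are covered for
$0\le y\le56$ by
\begin{equation}
B(s)=(0.0035\pm0.0006)-(0.0011\pm0.0003)\,y
-(0.027\pm0.003)\frac{y^2}{42+y}\,.
\label{eq:band}
\end{equation}
The band also accommodates the driving terms obtained in \cite{CCGL} from
the Regge input of \cite{PY}. Similarly, with $I_2^2\simeq4.1\cdot10^{-6}$,
\[
B_2\simeq-48p_3+\tfrac83(2n_3+18n_4+96I_2^2)+\tfrac25\bar d
=0.0019\pm0.0003\,.
\]
These ranges are phenomenological estimates, and they are the only
scattering input below. I assume only that $B$ lies between the two edges of
(\ref{eq:band}), not that it has this shape.

\section{A minimum principle}
Fix a matching point $s_0$. The input of Eq.~(\ref{eq:main}) consists of a
continuous function $L$ on $[4,s_0]$ and a bounded function $\rho\ge0$ above
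$s_0$. A {\em unitary solution} is a bounded $t$, with $g(4)$ finite, which
obeys (\ref{eq:main}) and $|1+2i\sigma t|\le1$ on $[4,s_0]$. It is
{\em non-resonant} if $t=e^{i\delta}\sin\delta/\sigma$ on this interval, with
$\delta$ continuous and $0\le\delta<\pi/2$.

\begin{theorem}
Let $\bar t$ be a non-resonant solution with input $(\bar L,\bar\rho)$ and
phase $\bar\delta$. Assume that $s_0\le39$ ($0.87$ GeV), or that
$\exp(-\frac2\pi\int_4^{s_0}dx\,\bar\delta/x)>2/11$. Then every unitary
solution $t$ with input $L\ge\bar L$, $\rho\ge\bar\rho$ satisfies
\[
a_0^0-\bar a_0^0\;\ge\;\tfrac{20}3\,(J-\bar J)\;\ge\;0\,.
\]
\end{theorem}

\begin{theorem}
Let $s_0\le39$, and let $t$ and $\bar t$ be non-resonant solutions with
H\"older continuous phases and the same $L$. If $\rho\ge\bar\rho$ above
$s_0$, then $\delta\ge\bar\delta$ on $[4,s_0]$.
\end{theorem}

By (\ref{eq:a}), the inequality for $J$ is one for $a_0^2$ when the chiral
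constants and the other waves are held fixed. Under that condition,
inelasticity or an overlooked narrow state below $0.8$ GeV can only raise
the values (\ref{eq:CGL}). Likewise, the phases computed from two inputs
enclose the phase for every input between them, whatever its shape.

\subsection{Proof of Theorem 1}
Put $\Delta=t-\bar t$, $h=g-\bar g$, $j=h(0)$ and $\psi=2\bar\delta$. With
$S=1+2i\sigma t$, unitarity gives
\begin{equation}
\im(e^{-i\psi}\Delta)=\frac{1-\re(Se^{-i\psi})}{2\sigma}\ge0\,.
\label{eq:tangent}
\end{equation}
Introduce
\[
V(u)=u^2h(u)-4uj\quad(u\le0)\,,\qquad r(s)=\frac{12s-20}{3s^2}\,.
\]
For $s\ge4$ the function $r$ decreases and obeys $0<r\le4/s$. The difference
of the two equations (\ref{eq:main}) becomes
\[
\Delta=s^2(h+\chi)\,,\qquad
\chi(s)=\frac{L-\bar L}{s^2}+\frac{2\av V_s}{3s^2}-j\,r(s)\,.
\]

{\em Step 1: Omn\`es representation.} Define
\[
D(z)=\exp\Big[-\frac1\pi\int_4^{s_0}\frac{dx\,\psi(x)}{x-z}\Big]
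=1-\int_4^{s_0}\frac{dx\,m(x)}{x-z}\,,\qquad m=\frac{|D|\sin\psi}\pi\ge0\,.
\]
Since $\max\psi<\pi$, the function $D-1$ is in a Hardy space $H^p$ of the
upper half plane with $p>1$. The function $h$ is in $H^q$ for all
$1<q<\infty$. Hence $D-1$ and $hD$ are Cauchy integrals of their imaginary
parts. Note that $D>0$ on the real axis outside $[4,s_0]$.

Below $s_0$ we have $\im(hD)=|D|\,\im(e^{-i\psi}\Delta)/x^2+\pi m\chi$, and
above $s_0$ we have $\im(hD)=D(\rho-\bar\rho)/x^2$. Therefore
\begin{equation}
h(z)D(z)=\int\frac{d\nu(x)}{x-z}-j\int\frac{dx\,m\,r}{x-z}\,,
\label{eq:omnes}
\end{equation}
where
\[
\nu=\nu_0+\nu[V]\,,\qquad d\nu[V]=\frac{2\av V_x}{3x^2}\,m\,dx\,.
\]
The measure $\nu_0$ collects the terms with $L-\bar L$, $\rho-\bar\rho$ and
(\ref{eq:tangent}), and so is nonnegative. The sign of $V$ is not yet known.

{\em Step 2: a nonnegative source.} For any $\nu$, Eq.~(\ref{eq:omnes}) and
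the condition $j=h(0)$ determine $j_\nu$, $h_\nu$ and $V_\nu$ linearly. In
particular
\[
j_\nu=\frac1N\int\frac{d\nu}x\,,\qquad N=D(0)+\int\frac{dx\,m\,r}x\,.
\]
Let $\nu\ge0$, so that $j_\nu\ge0$. For $0\le z<4$, use $1/(x-z)\ge1/x$ and
$r\le1$:
\begin{equation}
h_\nu(z)D(z)\ge j_\nu\Big[D(0)-\int dx\,m\,r
\Big(\frac1{x-z}-\frac1x\Big)\Big]\ge j_\nu D(z)\,.
\label{eq:up}
\end{equation}
For $z=u<0$ both inequalities are reversed, so $h_\nu(u)\le j_\nu$. For a
lower bound, use $1/(x+|u|)\ge4/[x(4+|u|)]$ and $(x-4)r\le4$:
\[
h_\nu(u)D(u)\ge-\frac{j_\nu}{4+|u|}\int dx\,
\frac{m\,r\,(x-4)|u|}{x(x+|u|)}
\ge-\frac{4j_\nu\,[D(u)-D(0)]}{4+|u|}\,.
\]
Thus $h_\nu(u)\ge-4j_\nu/|u|$. The two bounds on $h_\nu(u)$ say that
\begin{equation}
0\le V_\nu(u)\le j_\nu\,E(u)\,,\qquad E(u)=u^2-4u\,.
\label{eq:cone}
\end{equation}

{\em Step 3: the crossed channel.} By (\ref{eq:cone}), the linear map
$T:V\mapsto V_{\nu[V]}$ preserves positivity, and $TE\le\theta E$ with
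$\theta=j_{\nu[E]}$. The condition $\theta<1$ is equivalent to
\[
\int\frac{dx\,m\,k}x<D(0)\,,\qquad
k(x)=\frac{2\av E_x}{3x^2}-r(x)=\frac{2x^2-40x+44}{9x^2}\,.
\]
Here $\int dx\,m/x=1-D(0)$, and $k$ increases towards $2/9$. The condition
therefore holds if $D(0)>2/11$. It also holds if $s_0\le39$, because then
$D(0)\ge4/39$ and $k\le k(39)<4/35$.

So $T$ is a contraction in the norm $\sup|V|/E$ on $[4-s_0,0)$. The actual
$V$ has finite norm and solves $V=V_{\nu_0}+TV$. Hence
$V=\sum_nT^nV_{\nu_0}\ge0$, and $\nu\ge0$. Letting $z\to4$ in (\ref{eq:up})
gives $h(4)\ge j\ge0$. By (\ref{eq:a}),
$a_0^0-\bar a_0^0\ge16h(4)-\frac{28}3j\ge\frac{20}3j$, as claimed.

\subsection{Proof of Theorem 2}
Now take $\psi=\delta+\bar\delta$, so that
$\Delta=e^{i\psi}\sin(\delta-\bar\delta)/\sigma$. Then
$\im(e^{-i\psi}\Delta)=0$, and Steps 1--3 apply with $\nu_0$ supported above
$s_0$. H\"older continuity makes $1/D$ bounded. We have to show that the real
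function $(h+\chi)D$ is nonnegative on $(4,s_0)$.

Start from $V_{-1}=0$, and let $j_n,h_n,V_n$ belong to the measure
$\nu_0+\nu[V_{n-1}]$. The $V_n$ and $j_n$ increase with $n$, and
\[
\chi_n=\frac{2\av{V_{n-1}}_s}{3s^2}-j_nr
\]
converges to $\chi$ uniformly, together with its derivative. For $4<s<s_0$,
\begin{align}
(h_n+\chi_n)D&=\int\frac{d\nu_0}{x-s}+\chi_n(s)
+\int dx\,m\,\frac{\chi_n(x)-\chi_n(s)}{x-s}\nonumber\\
&\ge D(0)\,[j_n+\chi_n(s)]
+s\int\frac{dx\,m}x\,\frac{\chi_n(x)-\chi_n(s)}{x-s}\,.
\label{eq:point}
\end{align}
The second line uses $\int d\nu_0/(x-s)\ge\int d\nu_0/x$ and
Eq.~(\ref{eq:omnes}) at $z=0$. Since $j_n+\chi_n\ge j_n(1-r)\ge0$, it suffices
to show that each $\chi_n$ is nondecreasing in $s$.

This is true for $\chi_0=-j_0r$. If it is true for $\chi_n$, then
(\ref{eq:point}) gives $\im h_n\ge0$ below $s_0$. Above $s_0$ the same holds
by hypothesis. So $h_n(u)$ is a positive superposition of the functions
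$x/(x-u)$, with total weight $j_n$. Consequently $\chi_{n+1}$ is the sum of
the nondecreasing function $-(j_{n+1}-j_n)r$ and a positive superposition of
\[
\frac{2y^2}{3s^2}F(y)-\frac{8s-4}{3s^2}\,,\qquad
F(y)=\int_0^1\frac{dv\,v^2x}{x+vy}\,.
\]
Now $y/s$ increases, and $F'\ge-1/(12y)$ because $(x+vy)^2\ge4xvy$. The
derivative of this expression is therefore at least $(2-y/18)/s^2$, which is
positive for $y\le35$. This completes the induction.

\section{Doing without the input phase $\delta_0^0(0.8\,\mbox{GeV})$}
\begin{theorem}
Let the $S0$ wave be a unitary solution of (\ref{eq:main}) up to $s=60$, with
$B$ in the band (\ref{eq:band}) and arbitrary $0\le\rho\le1/\sigma$ at higher
energies. For $C_0=1.096$ and $C_1=1.104$,
\[
a_0^0\ge0.208\,,\qquad J\ge0.96\cdot10^{-3}\,.
\]
If it is also non-resonant up to $s=30$ ($0.764$ GeV), then
\[
a_0^0\le0.232\,,\qquad J\le2.11\cdot10^{-3}\,.
\]
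For $|C_0-1.096|\le0.021$ and $|C_1-1.104|\le0.015$, the bounds on $a_0^0$
become $0.203$ and $0.237$.
\end{theorem}
The proof applies Theorem 1 twice, with the physical amplitude once in the
role of $t$ and once in the role of $\bar t$.

\subsection{Trial amplitudes}
I use amplitudes of the classical type \cite{CDD}
\[
\frac1{\tau(z)}=c+\frac\gamma{z-z_A}+K(z)\,,
\]
where, with $\sigma_c=\sigma(s_c)$,
\[
K(z)=\frac{4-z}\pi\int_4^{s_c}\frac{dx\,\sigma(x)}{(x-4)(x-z)}
=\frac{\sigma(z)}\pi\ln\frac{\sigma(z)+\sigma_c}{\sigma(z)-\sigma_c}\,.
\]
They are elastic on $[4,s_c]$ and have no absorptive part beyond. Four
choices of the parameters are listed in Table~\ref{tab}.

\begin{table}
\begin{tabular}{lrrrr}
\hline
&\multicolumn{2}{c}{lower bound}&\multicolumn{2}{c}{upper bound}\\
$C_0,C_1$&central&with errors&central&with errors\\
\hline
$s_c$&60&60&$\infty$&$\infty$\\
$c$&$-0.78$&$-0.76$&$-1.72569$&$-1.71585$\\
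$\gamma$&19.52&19.72&21.88&21.60\\
$z_A$&0.500&0.525&0.378&0.362\\
\hline
$b$&57.994&55.948&276.4&268.7\\
$R$&128.51&119.45&719.2&697.5\\
$\tau_0$&$-0.025507$&$-0.026520$&$-0.016957$&$-0.016462$\\
$\tau_1$&0.050830&0.050354&0.044047&0.044680\\
$10^3J$&0.9657&0.9266&2.1075&2.1514\\
$\beta_-$ or $\beta_+$&12.66&12.68&24.65&24.42\\
\hline
$\lambda_0$&0.17697&0.17336&0.17836&0.18177\\
$l_0$&0.17702&0.17368&0.17823&0.18156\\
$\lambda_1$&0.04863&0.04790&0.049400&0.05014\\
$l_1$&0.04871&0.04803&0.049312&0.05000\\
\hline
$\tau(4)$&0.20846&0.20347&0.23174&0.23688\\
\hline
\end{tabular}
\caption{The trial amplitudes. The relevant edge of the range of $L$ is
$l_0+l_1y-l_2y^2/(42+y)$. The first two columns have $l_2=0.030$ and list
$\beta_-$. The last two have $l_2=0.024$ and list $\beta_+$, and their $c$ is
defined by $\re[1/\tau(30)]=0$.}
\label{tab}
\end{table}

The function $1/\tau$ has a negative imaginary part in the upper half plane.
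On the real axis it decreases away from its pole and cut. For these
parameters it is positive at $z=4$ and as $z\to-\infty$. Hence $\tau$ has
exactly one pole, $-R/(z+b)$, and it lies to the left of $z_A$.

The Taylor coefficients $\tau_n$ at $z=0$ follow from
\[
\pi K=2\sigma_c-\frac{\sigma_c^3}6z
-\Big(\frac{\sigma_c^3}3-\frac{\sigma_c^5}5\Big)\frac{z^2}8
-\Big(\frac{\sigma_c^3}3-\frac{2\sigma_c^5}5+\frac{\sigma_c^7}7\Big)
\frac{z^3}{32}-\dots
\]
Cauchy's theorem gives
\[
\tau(z)=\tau_0+\tau_1z-\frac{Rz^2}{b^2(z+b)}+z^2g(z)\,,\qquad
J_n\equiv\frac1\pi\int\frac{dx\,\im\tau}{x^{n+1}}
=\tau_n+\frac{(-1)^nR}{b^{n+1}}\,,
\]
with $J=J_2$. So $\tau$ solves (\ref{eq:main}) exactly for
$L_\tau=\lambda_0+\lambda_1y-y^2\Lambda(y)$, where
\begin{gather*}
\lambda_0=\tau_0+4\tau_1-\frac{16R}{b^2(b+4)}+\frac{28}3J\,,\qquad
\lambda_1=\tau_1-\frac R{b^2}+\frac R{(b+4)^2}+\frac83J\,,\\
\Lambda(y)=\frac R{(b+4)^2(b+4+y)}+\frac23\int_0^1dv\,v^2g(-vy)\,.
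\end{gather*}
The last term is $2J/9$ times the mean of $1/(1+yv/x)$ in the probability
measure $3v^2dv\,\im\tau(x)\,dx/(\pi Jx^3)$. This function is convex in $v/x$
and concave in $x/v$. Jensen's inequality then gives
\begin{equation}
\frac{2J/9}{1+y/\beta_-}\le\frac23\int_0^1dv\,v^2g(-vy)
\le\frac{2J/9}{1+y/\beta_+}\,,\qquad
\beta_-=\frac{4J}{3J_3}\,,\quad\beta_+=\frac{3J_1}{2J}\,.
\label{eq:jensen}
\end{equation}

\subsection{The lower bound}
Take $s_0=60$ and $\bar t=\tau$ from one of the first two columns. This
solution is non-resonant, because $\re(1/\tau)>0$. Indeed
$c+\gamma/(s-z_A)>0$ and $\re K\ge0$ for $s\le25$, while $\re K>0.9$ for
$25\le s<60$.

The function $(z+b)\tau(z)/(z-z_A)$ has no zeros or poles off the cut, so
\[
D(z)=\Big[\frac{\tau(\infty)\,(z-z_A)}{(z+b)\,\tau(z)}\Big]^2\,,\qquad
\frac1{\tau(\infty)}=c+1.2924\,.
\]
In both cases $D(0)>0.43>2/11$.

It remains to check that $L_\tau\le L$. The table shows $\lambda_0<l_0$ and
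$\lambda_1<l_1$. By (\ref{eq:jensen}), the two columns have
\[
\Lambda\ge\frac{0.0334}{62+y}+\frac{0.00271}{12.7+y}\qquad\mbox{and}\qquad
\Lambda\ge\frac{0.0332}{60+y}+\frac{0.00261}{12.7+y}\,.
\]
Multiplied by $42+y$, these expressions have the minima $0.0303$ and $0.0306$,
both above $l_2=0.030$. Since $\bar\rho=0$ above $s_0$, Theorem 1 applies to
every $S0$ input. The values of $\tau(4)$ and $J$ in the first two columns are
therefore lower bounds.

\subsection{The upper bound}
Take $s_0=30$, and let $\bar t$ be the physical amplitude. For $t$ take $\tau$
from one of the last two columns, with its absorptive part above $s_0$ raised
to the unitarity limit $1/\sigma$. The added piece is
$\eta=1/\sigma-\im\tau$. Then $\tau$ still solves (\ref{eq:main}) on $[4,30]$
if $L_\tau$ is replaced by $L_\tau-\mu$, where $\mu(s)$ is the contribution of
$\eta$ to the right-hand side.

To bound $\mu$, put $w=\re(1/\tau)$ and $X=x/30$. For $X\ge1$,
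\[
x\frac{d\,\re K}{dx}=\frac1\pi\Big[1+\frac2{\sigma x}
\ln\frac{1+\sigma}{1-\sigma}\Big]
\]
lies between $1/\pi$ and $0.4$. Since $w(30)=0$,
\[
\frac{\ln X}\pi-0.75\Big(1-\frac1X\Big)\le w\le
0.4\ln X-0.72\Big(1-\frac1X\Big)\,.
\]
This implies $w^2\le0.05(X-1)$, and so $\eta\le w^2/\sigma^3\le0.062(X-1)$.
For $s\le30<x$ the kernel of (\ref{eq:main}) is at most
\[
\frac1{\pi x^3}\Big[\frac{20}3+\frac{16}3y+\frac{11}9y^2
+\frac{s^3}{x-30}\Big]\,.
\]
Integrating against the bound on $\eta$, I find for $0\le y\le26$
\[
\mu(s)\le10^{-5}\,(9.7+7.7y+2.8y^2)\,.
\]
The table shows $\lambda_0-l_0>9.7\cdot10^{-5}$ and
$\lambda_1-l_1>7.7\cdot10^{-5}$. For both columns, (\ref{eq:jensen}) gives
\[
(42+y)\,(\Lambda+2.8\cdot10^{-5})\le
(42+y)\Big(\frac{0.0117}{24.4+y}+6.3\cdot10^{-5}\Big)\,.
\]
The right-hand side is convex and equals $0.0228$ at $y=0$ and $0.0201$ at
$y=26$. It thus stays below $l_2=0.024$, and $L_\tau-\mu\ge L$. By Theorem 1
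the values of $\tau(4)$ and $J$ in the last two columns are upper bounds.
This proves Theorem 3.

\section{Outlook}
For central chiral constants, Theorem 3 and Eq.~(\ref{eq:a}) give
\begin{equation}
0.208\le a_0^0\le0.232\,,\qquad-0.0465\le a_0^2\le-0.0427\,.
\end{equation}
The chiral term in $a_0^0$ is $0.174$, and positivity of $\im t_0^0$ raises it
only to $0.177$. Nonlinear unitarity forces three quarters of the way from
$0.174$ to $0.220$. As long as the wave is non-resonant below $0.76$ GeV and
the other waves stay in their ranges, no revision of the $S0$ data can move
the dispersive correction by more than $0.012$. This covers the phase at
$0.8$ GeV, the shape of the $f_0(980)$ and the inelasticity above the
$K\bar K$ threshold.

Three limitations remain. First, the $P$ and $I=2$ waves and the driving term
are treated as input, and I have not proved a minimum principle for the
coupled system. Second, the theorems constrain solutions but do not show that
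every input has one. Third, $C_0$ and $C_1$ contain the scalar radius, which
was originally computed from the $S0$ phase. It is now also available from
the lattice \cite{Mainz}, and the last part of Theorem 3 allows the two
constants to vary.

The method may be most useful at unphysical quark masses. There the input
above the matching point has not been measured and must be assumed
\cite{Col26}, whereas the lower bound needs no $S0$ input at all.

\begin{thebibliography}{99}
\bibitem{Roy} S.~M.~Roy, Phys. Lett. B {\bf 36} (1971) 353.
\bibitem{CGL0} G.~Colangelo, J.~Gasser and H.~Leutwyler,
Phys. Lett. B {\bf 488} (2000) 261.
\bibitem{CGL} G.~Colangelo, J.~Gasser and H.~Leutwyler,
Nucl. Phys. B {\bf 603} (2001) 125.
\bibitem{Col05} G.~Colangelo, hep-ph/0501107.
\bibitem{PY} J.~R.~Pel\'aez and F.~J.~Yndur\'ain,
Phys. Rev. D {\bf 68} (2003) 074005; D {\bf 71} (2005) 074016.
\bibitem{ACGL} B.~Ananthanarayan, G.~Colangelo, J.~Gasser and H.~Leutwyler,
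Phys. Rept. {\bf 353} (2001) 207.
\bibitem{CCL} I.~Caprini, G.~Colangelo and H.~Leutwyler,
Eur. Phys. J. C {\bf 72} (2012) 1860.
\bibitem{Col26} G.~Colangelo, arXiv:2610.14170.
\bibitem{GKPY} R.~Garc\'{\i}a-Mart\'{\i}n et al.,
Phys. Rev. D {\bf 83} (2011) 074004.
\bibitem{PW} C.~Pomponiu and G.~Wanders, Nucl. Phys. B {\bf 103} (1976) 172;
see also D.~Atkinson and R.~L.~Warnock, Phys. Rev. D {\bf 16} (1977) 1948.
\bibitem{GW} J.~Gasser and G.~Wanders, Eur. Phys. J. C {\bf 10} (1999) 159.
\bibitem{Wan} G.~Wanders, Eur. Phys. J. C {\bf 17} (2000) 323.
\bibitem{LM} C.~Lopez and G.~Mennessier, Nucl. Phys. B {\bf 118} (1977) 426;
for a review see A.~Martin, hep-ph/9906393.
\bibitem{boot} A.~L.~Guerrieri, J.~Penedones and P.~Vieira, arXiv:1810.12849;
Y.~He and M.~Kruczenski, arXiv:2505.19332.
\bibitem{Omn} R.~Omn\`es, Nuovo Cim. {\bf 8} (1958) 316.
\bibitem{GS} A.~Guerrieri and A.~Sever,
Phys. Rev. Lett. {\bf 127} (2021) 251601.
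\bibitem{SR} L.~Spruch and L.~Rosenberg, Phys. Rev. {\bf 116} (1959) 1034.
\bibitem{CCGL} I.~Caprini, G.~Colangelo, J.~Gasser and H.~Leutwyler,
Phys. Rev. D {\bf 68} (2003) 074006.
\bibitem{CDD} L.~Castillejo, R.~H.~Dalitz and F.~J.~Dyson,
Phys. Rev. {\bf 101} (1956) 453;
G.~F.~Chew and S.~Mandelstam, Phys. Rev. {\bf 119} (1960) 467.
\bibitem{Mainz} G.~von Hippel and K.~Ottnad, arXiv:2503.20689 and
arXiv:2503.20687.
\end{thebibliography}

\end{document}
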